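\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\KK{{\mathbb K}}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\TT{{\mathbb T}}
\newcommand\OO{{\mathcal O}}
\newcommand\EE{{\mathcal E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\sig{\sigma}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\End{End}
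\DeclareMathOperator\CH{CH}
\DeclareMathOperator\chr{char}
\DeclareMathOperator\sgn{sign}

\begin{document}

\title{Serre's problem in higher rank for polycyclic group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that group rings of poly-(infinite cyclic) groups can have non-free projective modules of arbitrarily large rank, both over the integers and over every field. The classical examples of Artamonov and Stafford have rank one. The new modules are kernels of unimodular rows, and the groups are virtually abelian. Over the integers, non-freeness is detected by the Euler class of a real vector bundle on a torus. Over a field, it is detected by a Chern class modulo $2$ or $3$. It follows that the stable range bound for these rings, which is linear in the Hirsch length, has the correct order of growth.
\end{abstract}

\maketitle

\section{Introduction}

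This paper concerns Serre's problem for noncommutative noetherian group rings. We ask whether a projective module over the group ring of a poly-(infinite cyclic) group must be free once its rank is at least two. The answer is negative, and it remains negative if two is replaced by any larger number.
\medskip

Let $k$ be a field or the ring $\ZZ$. By the theorem of Quillen and Suslin \cite{Qui, Sus} and its extension to Laurent polynomial rings \cite{Swan2}, all finitely generated projective modules over the group ring of $\ZZ^n$ over $k$ are free. The nearest noncommutative relatives of $\ZZ^n$ are the poly-(infinite cyclic) groups, or \emph{poly-$\ZZ$ groups}: those with a finite subnormal series whose factors are infinite cyclic. The length $h$ of such a series is the \emph{Hirsch length}. If $G$ is poly-$\ZZ$, then $kG$ is an iterated skew Laurent ring. It is a noetherian domain, and its finitely generated projective modules are stably free \cite[Chapter 12]{MR}.

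Two ends of the classification of these modules have long been understood. Artamonov \cite{Art1} and Stafford \cite{Sta2} constructed non-free projective modules of rank one, and Stafford's construction applies to every nonabelian poly-$\ZZ$ group. At the other end, the stable range theorem shows that projective $kG$-modules of rank greater than $h+1$ are free \cite[Chapters 6, 11]{MR}.

For some other noncommutative analogues of polynomial rings, rank one is the only exception to freeness. This is so for the Weyl algebras in characteristic zero \cite{Sta1} and for general quantum polynomial rings \cite{Art2}. Indeed, Iyudu and Wisbauer \cite{IW} observed that almost all the non-free stably free modules then known over noncommutative rings had rank one. For integral group rings, no example of higher rank was known until the work of Nicholson \cite{Nic}, who also reviews the history of the problem. His groups are built from free products of trefoil groups, and their group rings are not noetherian. Further examples, which are motivated by $2$-complexes and $4$-manifolds and draw on stably trivial vector bundles, appear in \cite{depth}. To our knowledge, the following has remained open for every choice of $k$.

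\begin{question} \label{mainQ}
If $G$ is a poly-$\ZZ$ group, is every finitely generated projective $kG$-module of rank at least $2$ free? Is this at least true above some rank that does not depend on $G$?
\end{question}

\subsection{Projective modules of large rank}
Both parts of the question are answered by our main result.

\begin{theorem} \label{main}
{\rm(a)} Let $r \ge 2$ be even, and let $G = \ZZ^{2r} \rtimes \ZZ$, where the generator of $\ZZ$ acts by $-1$. There are $\ZZ G$-modules $P_1, P_2, \dots$ with
$$P_m \oplus \ZZ G \cong (\ZZ G)^{r+1}$$
such that the $\RR G$-modules $P_m \otimes_\ZZ \RR$ are pairwise non-isomorphic and have no nonzero free direct summands.

{\rm(b)} Let $\KK$ be any field and $r \ge 2$ an integer, with $r$ even if $\chr \KK = 2$. There are a virtually abelian poly-$\ZZ$ group $G$ and a $\KK G$-module $P$ with
$$P \oplus \KK G \cong (\KK G)^{r+1}$$
such that $P \otimes_\KK E$ is a non-free $EG$-module for every field $E \supseteq \KK$. The group $G$ has Hirsch length $2r+4$ if $\chr \KK \ne 2$, and $3r+4$ if $\chr \KK = 2$.
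\end{theorem}

Thus the rank above which all projective $kG$-modules are free must be allowed to grow linearly with $h$. Note also that each of the modules above becomes free over a free abelian subgroup of finite index in $G$, by \cite{Swan2}.

Three existing ideas enter the proofs. The first is Stafford's device \cite{Sta2} of placing an element of degree one in a right ideal of a skew extension, so that commuting it past the other generators forces their conjugates into the right ideal as well. The second is Swan's correspondence between projective modules and vector bundles \cite{Swan1}. The third is Mohan Kumar's method \cite{MK} of disproving freeness by patching and then computing a Chern class modulo a prime. Rows built, like ours, from an approximate idempotent and a unit are familiar in the commutative theory; compare \cite{ADF}.

Section \ref{first} constructs the integral examples. In Section \ref{skew} we find non-free modules over certain skew group algebras of finite cyclic groups. These algebras are quotients of group algebras of poly-$\ZZ$ groups, and in Section \ref{proofs} the modules are lifted to the group algebras and Theorem \ref{main} is proved.

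\subsection{Notation and conventions} \label{conv}
Projective modules are finitely generated right modules. A row $(u_1,\dots,u_{r+1})$ over a ring $R$ is \emph{unimodular} if $\sum u_i R = R$. Its \emph{kernel} is the kernel $P$ of the map $R^{r+1} \to R$ given by $(v_i) \mapsto \sum u_i v_i$. This map splits, so $P \oplus R \cong R^{r+1}$, and the formation of $P$ commutes with extension of scalars.

We use Nakayama's Lemma in the following form. If $I \subseteq J$ are ideals of a commutative noetherian ring and $J = I + J^2$, there is an element $\al$ such that
\begin{equation} \label{nak}
1-\al \in J \qquad\text{and}\qquad \al J \subseteq I.
\end{equation}
These conditions imply that $\al(1-\al) \in I$ and that $J$ is generated by $I$ and $1-\al$.

\section{A first construction of stably free modules} \label{first}

\subsection{Basic assumptions} \label{basic1}
In this section $r \ge 2$ is even and $G = \ZZ^{2r} \rtimes \langle t \rangle$ is the group of Theorem \ref{main}(a). Thus
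$$R := \ZZ G = A[t^{\pm1};\sig], \qquad A := \ZZ[x^{\pm1}, y_1^{\pm1}, \dots, y_{2r-1}^{\pm1}],$$
where $\sig$ inverts each variable. We write $\bar a := \sig(a)$, so that $ta = \bar a t$ for $a \in A$.

\begin{lemma} \label{unimod}
Let $u_1,\dots,u_r \in A$, and let $I$ be the ideal of $A$ generated by all the $u_j$ and $\bar u_j$. Suppose that $\al \in A$ satisfies $\bar\al = \al$ and $\al(1-\al) \in I$. Then the row
\begin{equation} \label{row1}
(u_1, \dots, u_r,\ 1-\al+\al t)
\end{equation}
is unimodular over $R$.
\end{lemma}

\begin{proof}
Set $g := 1-\al+\al t$, and let $\fa$ be the right ideal generated by the row. The element $\al$ is central in $R$, and
$$g \bar u_j = (1-\al)\bar u_j + u_j \al t, \qquad g u_j = u_j(1-\al) + \al \bar u_j t.$$
Hence $(1-\al)\bar u_j$ and $\al \bar u_j$ lie in $\fa$, and so does $\bar u_j$. Thus $\fa$ contains the two-sided ideal $IR$. Modulo $IR$, the element $\al$ is idempotent and $g$ has the inverse $1-\al+\al t^{-1}$. Therefore $\fa = R$.
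\end{proof}

\subsection{Euler numbers} \label{euler}
View the elements of $A$ as functions on the compact torus $\TT := (S^1)^{2r}$. Then $\bar a(z)$ is the complex conjugate of $a(z)$ for all $z \in \TT$. Consequently, the space $V := C(\TT,\CC)$ of continuous functions is a left $\RR G$-module, on which $A$ acts by multiplication and $t$ by complex conjugation. This action commutes with that of $C(\TT,\RR)$, over which $V$ is free of rank $2$.

If $Q$ is a projective $\RR G$-module, then $Q \otimes_{\RR G} V$ is a projective $C(\TT,\RR)$-module. By \cite{Swan1}, it is the module of sections of a real vector bundle $\EE(Q)$ on $\TT$. This construction respects direct sums and takes free modules to trivial bundles. The \emph{Euler number} of an orientable bundle of rank $2r$ on $\TT$ will mean the absolute value of its Euler class evaluated on $[\TT]$. It does not depend on orientations, and it is zero if the bundle has a nowhere vanishing section.

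\begin{lemma} \label{eulerformula}
In the situation of Lemma {\rm\ref{unimod}}, let $P$ be the kernel of \eqref{row1}, and set $u := (u_1,\dots,u_r) : \TT \to \CC^r = \RR^{2r}$. Assume that the Jacobian determinant $\det du$ is nonzero at each point of
$$Z := \{ z \in \TT \mid u(z) = 0,\ \al(z) = 1 \}.$$
Then $\EE(P \otimes_\ZZ \RR)$ is orientable of rank $2r$, with Euler number
$$2\, \Bigl| \sum_{z \in Z} \sgn \det du(z) \Bigr|.$$
\end{lemma}

\begin{proof}
The fibre of $\EE(P \otimes_\ZZ \RR)$ at $z$ consists of those $(v_1,\dots,v_r,v) \in \CC^{r+1}$ such that
$$\sum_j u_j(z) v_j + (1-\al(z))\, v + \al(z)\, \bar v = 0.$$
Write $v = v' + iv''$ with $v', v''$ real. As $\al(z)$ is real, the last two terms add up to $v' + i(1-2\al(z))v''$. So the real part of the equation merely determines $v'$. The imaginary part says that $(v_1,\dots,v_r,v'')$ is orthogonal to
$$\Phi(z) := \bigl( i\, \overline{u_1(z)}, \dots, i\, \overline{u_r(z)},\ 1-2\al(z) \bigr) \in \CC^r \times \RR$$
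for the standard real inner product. If $u(z) = 0$, then $I$ vanishes at $z$, and so $\al(z) \in \{0,1\}$. Hence $\Phi$ has no zeros, and $\EE(P \otimes_\ZZ \RR)$ is the pullback of the tangent bundle of $S^{2r}$ along $\Phi/|\Phi|$.

That tangent bundle has Euler number $2$. The preimage of the point $(0,-1)$ under $\Phi/|\Phi|$ is $Z$, and the local degree at $z \in Z$ equals $\sgn \det du(z)$ up to a sign independent of $z$. The formula follows.
\end{proof}

\subsection{A row with nonzero Euler number}
We now need a choice of $u$ and $\al$, with integer coefficients, for which the signs do not cancel. It is supplied by the primitive $24$th roots of unity.

\begin{proposition} \label{sixteen}
There is a unimodular row of the form \eqref{row1} whose kernel $P$ is such that $\EE(P \otimes_\ZZ \RR)$ has Euler number $16$.
\end{proposition}

\begin{proof}
Set
$$f := x^4 - 1 + x^{-4}, \qquad \eps := (x^2+x^{-2}) + (x^3+x^{-3}), \qquad \eta_j := y_j - 1,$$
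and let $J$ be the $\sig$-stable ideal of $A$ generated by $f, \eta_1, \dots, \eta_{2r-1}$. Since $x^4 f$ is the $24$th cyclotomic polynomial, the following hold in $A/J$:
\begin{equation} \label{squares}
(x^2+x^{-2})^2 = 3, \qquad (x^3+x^{-3})^2 = 2, \qquad (x^2-x^{-2})^2 = -1.
\end{equation}
Hence $\eps$, $x+x^{-1}$ and $x-x^{-1}$ are units in $A/J$. Define
$$u_1 := \eps f + x\eta_1, \qquad u_j := \eta_{2j-2} + x \eta_{2j-1} \quad (2 \le j \le r),$$
and let $I \subseteq J$ be as in Lemma \ref{unimod}. Because $\bar\eta_j \equiv -\eta_j$ modulo $J^2$, we have
$$\bar u_1 \equiv \eps f - x^{-1}\eta_1, \qquad \bar u_j \equiv -\eta_{2j-2} - x^{-1}\eta_{2j-1} \pmod{J^2}.$$
Thus the $u_j$ and $\bar u_j$ are obtained from the generators of $J/J^2$ by a block diagonal matrix whose $2 \times 2$ blocks have determinants $-\eps(x+x^{-1})$ and $x-x^{-1}$. It follows that $J = I + J^2$.

Choose $\al_0$ satisfying \eqref{nak}. Then $\al := \al_0 \bar\al_0$ also satisfies \eqref{nak}, and $\bar\al = \al$, so Lemma \ref{unimod} applies. By \eqref{nak}, the set $Z$ of Lemma \ref{eulerformula} is the zero set of $J$ in $\TT$. It consists of the eight points at which $x$ is a primitive $24$th root of unity and all $y_j = 1$.

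Use coordinates $x = e^{i\theta}$ and $y_j = e^{i\phi_j}$ on $\TT$. Then $f = 2\cos 4\theta - 1$, and at a point of $Z$ we have
$$du_1 = -8\eps \sin 4\theta \, d\theta + i e^{i\theta} d\phi_1, \qquad du_j = i\, d\phi_{2j-2} + i e^{i\theta} d\phi_{2j-1} \quad (j \ge 2).$$
Therefore
$$\det du = -8\eps \sin 4\theta \cos\theta \, \sin^{r-1}\theta = -32\, (\eps \cos 2\theta) \cos^2\theta \, \sin^r\theta.$$
Here $\eps = 2\cos 2\theta + 2\cos 3\theta$, and \eqref{squares} gives $|2\cos 2\theta| = \sqrt3 > \sqrt2 = |2\cos 3\theta|$. Hence $\eps \cos 2\theta > 0$. As $r$ is even, $\det du < 0$ at all eight points, and Lemma \ref{eulerformula} completes the proof.
\end{proof}

\section{Stably free modules over skew group algebras} \label{skew}

The invariant of \S\ref{euler} is unavailable over $\CC$ or in positive characteristic. We replace it with the degree of a zero-cycle modulo a prime.

\subsection{A Chern class obstruction}
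The argument below is modelled on that of Mohan Kumar \cite{MK}. We use the standard properties of Chow groups and Chern classes from \cite{Ful}, and those of $K_0$ from \cite[Chapter II]{Wei}.

\begin{proposition} \label{chern}
Let $K'/K$ be a field extension of prime degree $p$, and let $U \subset \PP^{p-1}_K$ be the complement of the hypersurface defined by its norm form. Let $X := U^n$ with $n \ge 2$, an affine variety of dimension $d := n(p-1)$. Let $\fm \subset \OO(X)$ be the ideal of a $K$-rational point $x$. Suppose that $f_1,\dots,f_d \in \fm$ and $\al \in \OO(X)$ satisfy \eqref{nak} for the ideals $I = (f_1,\dots,f_d)$ and $J = \fm$. Then
\begin{equation} \label{row2}
(f_1,\dots,f_d,\ 1+(w-1)\al)
\end{equation}
is a unimodular row over $\OO(X)[w^{\pm1}]$ whose kernel is not free.
\end{proposition}

\begin{proof}
Set $\gamma := 1+(w-1)\al$. Modulo $I$, the element $\al$ is idempotent and $\gamma$ has the inverse $1+(w^{-1}-1)\al$. So the row is unimodular.

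Suppose its kernel is free. Then \eqref{row2} is the first row of an invertible matrix over $\OO(X)[w^{\pm1}]$. Let $Y := X \times \PP^1$, with $w$ as the coordinate on $\PP^1$. Use the matrix to glue the trivial bundles of rank $d+1$ on the open sets $w \ne \infty$ and $w \ne 0$. This produces a vector bundle $\EE$ on $Y$, with a section given by \eqref{row2} on the first open set and by $(1,0,\dots,0)$ on the second.

Modulo $I$, we have $(1-\al)\gamma \equiv 1-\al$ and $\al\gamma \equiv w\al$. Hence the entries of \eqref{row2} generate the ideal $(I, 1-\al, w) = (\fm, w)$ of $\OO(X)[w]$. The zero scheme of the section is therefore the reduced point $(x,0)$, and \cite[Proposition 14.1]{Ful} gives
\begin{equation} \label{point}
c_{d+1}(\EE) = [(x,0)] \in \CH_0(Y).
\end{equation}

Now $Y$ is open in $\overline Y := (\PP^{p-1})^n \times \PP^1$. If $K_1/K$ is a finite extension of degree prime to $p$, then $K' \otimes_K K_1$ is a field, and so the norm form has no nontrivial zero over $K_1$. Thus every closed point of $\overline Y \setminus Y$ has degree divisible by $p$. By the localization sequence for Chow groups, the degree map of $\overline Y$ induces a homomorphism
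$$\deg : \CH_0(Y) \longrightarrow \ZZ/p\ZZ.$$
By \eqref{point}, $\deg c_{d+1}(\EE) = 1$.

We compute this degree a second time. Let $\mathcal H$ be the pullback of $\OO_{\PP^1}(1)$ to $Y$. The $K_0(X)$-module $K_0(Y)$ has basis $1$, $[\mathcal H]-1$, and $\EE$ is trivial on $X \times \{\infty\}$. Hence
$$[\EE] = (d+1) + \xi \cdot ([\mathcal H]-1) \qquad \text{for some } \xi \in K_0(X).$$
The restriction map $K_0((\PP^{p-1})^n) \to K_0(X)$ is surjective, and its source is spanned by line bundles. So $\xi = \sum_i m_i [\mathcal L_i]$, where the $m_i$ are integers and the $\mathcal L_i$ are restrictions of line bundles on $(\PP^{p-1})^n$. Put $\ell_i := c_1(\mathcal L_i)$ and $\eta := c_1(\mathcal H)$. Since $\eta^2 = 0$, the total Chern class of $\EE$ is
$$\prod_i \Bigl( \frac{1+\ell_i+\eta}{1+\ell_i} \Bigr)^{m_i} = 1 + \eta \sum_i m_i (1+\ell_i)^{-1},$$
and so $c_{d+1}(\EE) = (-1)^d \sum_i m_i\, \eta\, \ell_i^d$. If $\ell$ is the first Chern class of $\OO(a_1,\dots,a_n)$, then the degree of $\eta\, \ell^d$ on $\overline Y$ is
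$$\frac{d!}{((p-1)!)^n}\, (a_1 \cdots a_n)^{p-1}.$$
This is divisible by $p$, because $d \ge p$. Thus $\deg c_{d+1}(\EE) = 0$, a contradiction.
\end{proof}

\subsection{Basic assumptions} \label{basic2}
For the rest of the section, fix
\begin{itemize}
\item a prime $p$ and an integer $r \ge 2$ divisible by $p-1$;
\item a field $\FF$ containing a primitive $p$th root of unity $\zeta$.
\end{itemize}
Set $d := pr$ and $n := d/(p-1)$, and observe that $n \ge 3$. Let $M$ be the multiplicative abelian group with generators $x_{jl}$, for $j \in \ZZ/p\ZZ$ and $1 \le l \le n$, and relations $\prod_j x_{jl} = 1$ for each $l$. It is free abelian of rank $d$. Define an $\FF$-algebra automorphism $\sig$ of order $p$ of
$$A := \FF[M][t^{\pm1}] \qquad\text{by}\qquad \sig(x_{jl}) = x_{j+1,l}, \quad \sig(t) = \zeta t,$$
and set $B := A^\sig$. The eigenspace decomposition of $A$ is $A = \bigoplus_{i=0}^{p-1} Bt^i$.

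Let $\cA := A[w^{\pm1}]$ and $\cB := B[w^{\pm1}]$, with $\sig(w) = w$. The algebra we study is the skew group algebra
$$\Lambda := \cA * \langle \sig \rangle.$$
It acts naturally on $\cA$, and $e_i := p^{-1} \sum_j \zeta^{-ij}\sig^j$ acts as the projection onto $\cB t^i$. The elements $t^{i'-i}e_i$, for $0 \le i,i' < p$, form a $\cB$-basis of $\Lambda$ and act as matrix units. Therefore
\begin{equation} \label{morita}
\Lambda \cong \End_{\cB}(\cA).
\end{equation}

\subsection{An equivariant section}
We next choose the point that will play the role of $x$ in Proposition \ref{chern}. The choice is made so that one of its equations has a special form, which will be needed in Section \ref{proofs}. Set
$$c := (\zeta^{-1}-1)^{-1}, \qquad \la_j := \zeta^j t + c, \qquad S := \FF[t^{\pm1}, \la_0^{-1}, \dots, \la_{p-1}^{-1}].$$
Then $\sig(\la_j) = \la_{j+1}$ and $1+\la_j^{-1} = \zeta^{-1}\la_{j+1}\la_j^{-1}$. So the $1+\la_j^{-1}$ are units of $S$ with product $1$, and there is a $\sig$-equivariant $\FF[t^{\pm1}]$-algebra homomorphism $\psi : A \to S$ such that
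$$\psi(x_{j1}) = 1+\la_j^{-1}, \qquad \psi(x_{jl}) = 1 \quad (l \ge 2).$$
Clearly $\psi$ is surjective. Let $\fp := \ker\psi$ and $\fq := \fp \cap B$. Then $\fp = \bigoplus_{i=0}^{p-1} \fq t^i$ and $B/\fq \cong S^\sig$. The ring $S^\sig$ is obtained from $\FF[t^{\pm p}]$ by inverting $\la_0 \cdots \la_{p-1}$, so it is a principal ideal domain.

\begin{lemma} \label{conormal}
There are elements $f_{mi} \in \fq$, for $1 \le m \le r$ and $0 \le i < p$, whose cosets generate $\fq/\fq^2$ and such that
$$\sum_{i=0}^{p-1} f_{1i} t^i = (x_{01}-1)(t+\beta) - 1 \qquad \text{for some } \beta \in \FF[M].$$
\end{lemma}

\begin{proof}
Let $\partial : A \to M \otimes_\ZZ S$ be the $\FF[t^{\pm1}]$-linear derivation with $\partial(y) = y \otimes \psi(y)$ for $y \in M$, where $A$ acts on the target through $\psi$. Since $S$ is a localization of $\FF[t^{\pm1}]$, the $S$-module $\fp/\fp^2$ is the conormal module of the $S$-point $\psi$ of the torus $\Spec S[M]$. Hence $\partial$ induces an isomorphism $\fp/\fp^2 \cong M \otimes_\ZZ S$. On the other hand,
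$$\fp/\fp^2 = \bigoplus_{i=0}^{p-1} (\fq/\fq^2)\, t^i \cong (\fq/\fq^2) \otimes_{S^\sig} S.$$
It follows that $\fq/\fq^2$ is a free $S^\sig$-module of rank $d$.

Define
$$h := (x_{02}-1) + (x_{01}-1)(x_{03}-1), \qquad u := (x_{01}-1)(t+c+h) - 1.$$
Then $\psi(h) = 0$ and $\psi(u) = 0$. Writing $\mu_{jl} := x_{jl} \otimes 1$, we find that
$$\partial(\sig^j(u)) = (\la_j+1)\mu_{j1} + \la_j^{-1}\mu_{j2} + \la_j^{-2}\mu_{j3}.$$
We claim that these $p$ elements are linearly independent over each residue field of $S$. The relations among the $\mu_{jl}$ over such a field are spanned by the relations $\sum_j \mu_{jl} = 0$. So if $\sum_j \kappa_j\, \partial(\sig^j(u)) = 0$, then both $\kappa_j\la_j^{-1}$ and $\kappa_j\la_j^{-2}$ are independent of $j$. Since $\la_0-\la_1 = (1-\zeta)t$ is a unit, this forces all $\kappa_j = 0$, as claimed.

Write $u = \sum_{i=0}^{p-1} f_{1i}t^i$ with $f_{1i} \in \fq$, so that $\sig^j(u) = \sum_i \zeta^{ij}t^i f_{1i}$. Every maximal ideal of $S^\sig$ lies under one of $S$. By the claim, the cosets of the $p$ elements $f_{1i}$ in $\fq/\fq^2$ are therefore linearly independent modulo every maximal ideal of $S^\sig$. As $S^\sig$ is a principal ideal domain, they can be extended to a basis. Lift the other $d-p$ basis elements to $\fq$ to obtain the remaining $f_{mi}$, and take $\beta := c+h$.
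\end{proof}

\subsection{A unimodular row over $\Lambda$}

\begin{proposition} \label{skewrow}
There exist $u_1,\dots,u_r \in A$ and $g \in \Lambda$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $u_1 = (x_{01}-1)(t+\beta)-1$ for some $\beta \in \FF[M]$.
\item The row $(u_1,\dots,u_r,g)$ is unimodular over $\Lambda$.
\item If $Q$ is its kernel, then $Q \otimes_\FF E$ is a non-free $(\Lambda \otimes_\FF E)$-module for every field $E \supseteq \FF$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the $f_{mi}$ from Lemma \ref{conormal}, and let $I$ be the ideal they generate in $B$. Choose $\al \in B$ satisfying \eqref{nak} with $J = \fq$. Define
$$u_m := \sum_{i=0}^{p-1} f_{mi}t^i, \qquad g := 1+(w-1)\al e_0, \qquad \gamma := 1+(w-1)\al.$$
Then (i) holds.

(ii) The row induces a $\cB$-linear map $\Theta : \cA^{r+1} \to \cA$. The element $g$ acts as multiplication by $\gamma$ on $\cB$, and as the identity on $\cA' := \bigoplus_{i=1}^{p-1} \cB t^i$. Cancelling $\cA'$ from the target and from the last summand of the source, we see that $\Theta$ has, up to isomorphism, the same kernel and cokernel as the map
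$$\Theta' : \cA^r \oplus \cB \longrightarrow \cB, \qquad (v_1,\dots,v_r,v) \longmapsto e_0\Bigl(\sum_m u_m v_m\Bigr) + \gamma v.$$
The elements $t^{-i}$, for $0 \le i < p$, form a $\cB$-basis of $\cA$, and $e_0(u_m t^{-i}) = f_{mi}$. So $\Theta'$ is given by the row over $\cB$ whose entries are the $d$ elements $f_{mi}$ and $\gamma$. This row is unimodular, because $\al$ is idempotent modulo $I$. Hence $\Theta$ is surjective and has a $\cB$-linear right inverse. In view of \eqref{morita}, this proves (ii).

(iii) We have $Q \otimes_\Lambda \cA \cong \ker\Theta \cong \ker\Theta'$, and $\cA$ is free over $\cB$. So it suffices to show that $(\ker\Theta') \otimes_\FF E$ is not free over $\cB \otimes_\FF E$.

Set $K := E(t^p)$ and $K' := E(t)$, and extend scalars from $\FF[t^{\pm p}]$ to $K$. Then $A$ becomes $K'[M]$ and $B$ becomes $K'[M]^\sig$. Writing $x_{jl} = X_{j+1,l}/X_{jl}$, we identify $\Spec K'[M]$ with the complement of the coordinate hyperplanes in $(\PP^{p-1}_{K'})^n$. Introduce new homogeneous coordinates $Y_{il}$ by
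$$X_{jl} = \sum_{i=0}^{p-1} \zeta^{ij} t^i\, Y_{il}.$$
In these coordinates, $\sig$ acts on $K'$ and fixes all the $Y_{il}$. Moreover, $\prod_j X_{jl}$ is the norm form of $K'/K$ in the variables $Y_{0l},\dots,Y_{p-1,l}$. Therefore $K'[M]^\sig = \OO(U^n)$, with $U$ as in Proposition \ref{chern}.

Since $B/\fq \cong S^\sig$ is a localization of $\FF[t^{\pm p}]$, the ideal $\fq$ extends to the ideal of a $K$-rational point of $U^n$. The conditions \eqref{nak} persist under extension of scalars. Thus the row defining $\Theta'$ becomes a row of the form \eqref{row2} over $\OO(U^n)[w^{\pm1}]$. This ring is an algebra over $\cB \otimes_\FF E$, and the kernel of the row over it is not free, by Proposition \ref{chern}. This proves (iii).
\end{proof}

\section{Proof of the main theorem} \label{proofs}

The algebra $\Lambda$ contains the element $\sig$ of finite order, and the row of Proposition \ref{skewrow} involves the idempotent $e_0$. To pass to a torsion-free group, we shall lift the row in such a way that the right ideal it generates contains the whole kernel of a suitable quotient map. The next lemma makes this possible.

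\begin{lemma} \label{stable}
Let $D$ be a ring and $t \in D$ a unit such that $t^q$ is central for some $q \ge 1$. Let $\rho, \beta$ be central elements of $D$, and let $\fa$ be a right ideal containing $\rho(t+\beta)-1$. Then $t \fa t^{-1} \subseteq \fa$.
\end{lemma}

\begin{proof}
Set $\rho_0 := 1-\rho\beta$, so that $\rho t - \rho_0 \in \fa$. The central element $\Delta := \rho^q t^q - \rho_0^q$ is a right multiple of $\rho t-\rho_0$, and so $\fa$ contains the ideal $\Delta D$. We may therefore replace $D$ by $D/\Delta D$. Since $\Delta \equiv -1$ modulo $\rho D$, the element $\rho$ is now a unit. Hence $t-\la \in \fa$, where $\la := \rho^{-1}\rho_0$ is central. For $u \in \fa$, we obtain
$$tut^{-1} = (t-\la)ut^{-1} + u\la t^{-1} \in \fa. \qedhere$$
\end{proof}

\subsection{The groups} \label{groups}
Let $\KK$ and $r$ be as in Theorem \ref{main}(b). Set
$$(p,q) := \begin{cases} (2,4) & \text{if } \chr\KK \ne 2, \\ (3,3) & \text{if } \chr\KK = 2. \end{cases}$$
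Then $p$ and $q$ are invertible in $\KK$, and $p-1$ divides $r$. Let $\FF := \KK(\zeta)$, where $\zeta$ is a primitive $p$th root of unity, and keep the notation of \S\ref{basic2}.

Let $\tau \in \CC$ be a primitive $q$th root of unity, and let $L \cong \ZZ^2$ be the additive group of $\ZZ[\tau]$. Define subgroups
$$N := (\tau-1)L, \qquad N' := (\tau-1)^2L.$$
Since $(\tau-1)^2 = -p\tau$ in both cases, $N' = pL$ and $N$ has index $p$ in $L$. Form the group $H := L \rtimes \langle t \rangle$, where $t$ has infinite order and acts as multiplication by $\tau$.

From now on we write $L$ multiplicatively. Let $a \in L$ correspond to $1 \in \ZZ[\tau]$, and set
$$b := tat^{-1}a^{-1}, \qquad b_j := t^j b t^{-j} \quad (j \ge 0).$$
Then $b$ corresponds to $\tau-1$. Hence $a, b$ form a basis of $L$, the $b_j$ generate $N$, and the elements $b_{j+1}b_j^{-1}$ generate $N'$.

As $H/N \cong (\ZZ/p\ZZ) \times \langle t \rangle$, we can let $H$ act on $M$ so that $a$ acts by $\sig$ while $N$ and $t$ act trivially. Finally, define
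$$G := (M \rtimes H) \times \langle w \rangle,$$
where $w$ has infinite order. This is a poly-$\ZZ$ group of Hirsch length $pr+4$, and $M \times N \times \langle t^q \rangle \times \langle w \rangle$ is an abelian subgroup of finite index.

The subgroup $N'$ is normal in $G$, and
$$\overline G := G/N' = \bigl( M \times \langle b \rangle \times \langle t \rangle \times \langle w \rangle \bigr) \rtimes \langle a \rangle.$$
In $\overline G$, the elements $a$ and $b$ have order $p$, the element $b$ is central, and $ata^{-1} = b^{-1}t$. The central subalgebra $\KK\langle b \rangle$ of $\KK\overline G$ is a product of fields. One of them is identified with $\FF$ by $b \mapsto \zeta^{-1}$. Consequently,
\begin{equation} \label{split}
\KK\overline G \cong \Lambda \times \Lambda'
\end{equation}
for some algebra $\Lambda'$. The resulting surjection $\pi : \KK G \to \Lambda$ sends $a$ to $\sig$ and $b$ to $\zeta^{-1}$, and it sends $t$, $w$ and the elements of $M$ to the elements with the same names.

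\begin{proposition} \label{lift}
The row $(u_1,\dots,u_r,g)$ of Proposition {\rm\ref{skewrow}} is the image under $\pi$ of a unimodular row over $\KK G$.
\end{proposition}

\begin{proof}
Let $D \subseteq \KK G$ be the group algebra of the subgroup $M \times (N \rtimes \langle t \rangle)$, and let $C$ be the centre of $D$. Then $C$ contains $M$, $t^q$, and every element of $\KK N$ that commutes with $t$. Each element of $\FF$ has a preimage in $\KK N$. Averaging this preimage over conjugation by $1,t,\dots,t^{q-1}$ does not change its image, and produces an element of $C$. Hence $\pi(C) \supseteq \FF[M]$ and $\pi(C[t^{\pm1}]) = A$.

Choose $\tilde\beta \in C$ with $\pi(\tilde\beta) = \beta$, and $v \in C[t^{\pm1}]$ with $\pi(v) = u_2-\zeta^{-1}$. Note that $v$ commutes with $t$. Set
$$\tilde u_1 := (x_{01}-1)(t+\tilde\beta)-1, \qquad \tilde u_2 := v+b,$$
and let $\tilde u_3,\dots,\tilde u_r$ be any preimages of $u_3,\dots,u_r$. Let $\tilde g \in \KK G$ be an element whose image in \eqref{split} is $(g,1)$. Then $\pi$ maps $(\tilde u_1,\dots,\tilde u_r,\tilde g)$ to the given row. Let $\fa$ be the right ideal of $\KK G$ generated by the lifted row.

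The right ideal $\fa \cap D$ of $D$ contains $\tilde u_1$ and $\tilde u_2$. By Lemma \ref{stable}, it contains $t^j\tilde u_2t^{-j} = v+b_j$ for all $j \ge 0$. Hence it contains $b_{j+1}-b_j$, and thus $b_{j+1}b_j^{-1}-1$, for all $j \ge 0$. Since the $b_{j+1}b_j^{-1}$ generate $N'$ as a group, $\fa$ contains the kernel of $\KK G \to \KK\overline G$.

The image of $\fa$ in $\Lambda \times \Lambda'$ is the product of its projections to the two factors. The first projection is $\Lambda$, by Proposition \ref{skewrow}(ii), and the second is $\Lambda'$, by the choice of $\tilde g$. Therefore $\fa = \KK G$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Use the notation of Section \ref{first}. For $m \ge 1$, let $\nu_m$ be the endomorphism of $G$ that sends $y_1$ to $y_1^m$ and fixes $t$, $x$ and the other $y_j$. Apply $\nu_m$ to the row of Proposition \ref{sixteen}. The result is again a unimodular row, and we let $P_m$ be its kernel. Then $P_m \oplus \ZZ G \cong (\ZZ G)^{r+1}$.

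The bundle $\EE(P_m \otimes_\ZZ \RR)$ is the pullback of $\EE(P_1 \otimes_\ZZ \RR)$ along the self-map $y_1 \mapsto y_1^m$ of $\TT$, which has degree $m$. Its Euler number is therefore $16m$. Hence the modules $P_m \otimes_\ZZ \RR$ are pairwise non-isomorphic. None of them has a nonzero free summand, since such a summand would give the bundle a nowhere vanishing section.

(b) Let $G$ be the group of \S\ref{groups}, and let $P$ be the kernel of the row provided by Proposition \ref{lift}. Then $P \oplus \KK G \cong (\KK G)^{r+1}$, and $P \otimes_{\KK G} \Lambda$ is the module $Q$ of Proposition \ref{skewrow}.

Suppose that $P \otimes_\KK E$ is free over $EG$ for some field $E \supseteq \KK$. After enlarging $E$, we may assume that $E \supseteq \FF$. Then $\pi$ extends to an $E$-algebra homomorphism $EG \to \Lambda \otimes_\FF E$. Extending scalars along it shows that $Q \otimes_\FF E$ is free, contradicting Proposition \ref{skewrow}(iii).
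\end{proof}

The parity restrictions in Theorem \ref{main} come from the constructions. When $r$ is odd, the eight signs in Proposition \ref{sixteen} cancel in pairs, and in \S\ref{basic2} the integer $p-1$ must divide $r$. We do not know whether these restrictions are necessary.

\begin{question}
Let $r \ge 3$ be odd, and let $k$ be $\ZZ$ or a field of characteristic $2$. Is there a poly-$\ZZ$ group $G$ such that $kG$ has a non-free projective module of rank $r$?
\end{question}

\end{document}
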